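\documentclass[11pt,aps,prd,amsfonts,nofootinbib]{revtex4}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Nonlinear radial stability of continuous pressure gravastars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} \noindent
Radial perturbations of continuous pressure gravastars are studied in the full nonlinear theory, for matter described by a covariant action. It is proved that, if the second variation of the mass is coercive, every small spherically symmetric perturbation exists for all retarded time and forms no horizon. The excess mass is radiated away and the solution converges to the original star. Coercivity is established analytically for two families. The first realizes every smooth gravastar profile with a vacuum exterior and with $\rho+p_r$ the square of a smooth function, at any compactness $2M/R<1$. The second obeys the dominant energy condition, has no superluminal waves in any direction, and reaches $2M/R=6/7$. The results hold on the whole star, including the de Sitter core.
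\end{abstract}

\maketitle

\section{Introduction}

Among the proposed end states of gravitational collapse that have neither a horizon nor a singularity, one of the most studied is the gravastar of Mazur and Mottola \cite{MM}. It consists of a de Sitter core, separated from a Schwarzschild exterior by layers of matter. The layers can be merged into one thin shell \cite{VW}. They can also be replaced by a continuous distribution, whose pressure is then necessarily anisotropic \cite{CFV,DeB}. Smooth gravastars have more recently been found numerically as solitons of a field theory \cite{OI}.

Most of what is known about stability concerns thin shells. Their radial motion reduces to an ordinary differential equation, and it is stable for suitable equations of state \cite{VW,BLP}. Nonradial instabilities of thin shells were found in Refs.~\cite{PSP,MP}. For continuous pressures, axial perturbations were treated in Ref.~\cite{DeB}. Radial ones were treated by Horvat, Iliji\'c and Marunovi\'c \cite{HIM}, who integrated Chandrasekhar's pulsation equation \cite{Ch} numerically and found stable models with $2M/R\approx0.7$. Their equation of state gives an imaginary sound velocity in the interior, so their Sturm--Liouville criterion is applied to the atmosphere only.

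Later work on related objects includes linear radial analyses of ultracompact Schwarzschild stars \cite{PC} and of causal elastic stars, the latter being found stable up to $M/R\approx0.389$ \cite{ANPR}. A single anisotropic equilibrium can be stable or unstable, depending on how its stresses respond to a displacement \cite{DP}. Nor does linear stability settle the nonlinear problem: compression of an elastic shell can produce unbounded gradients \cite{Le}. Ultracompact boson stars have been evolved numerically over long times \cite{Marks}. We know of no nonlinear stability theorem for a gravastar with continuous pressures.

Such a theorem is proved here. We use the formulation on outgoing light cones due to Christodoulou \cite{Chr}, which has served to prove that small perturbations of flat and de Sitter space disperse \cite{Chr,Chae,CAN}. A gravastar is not close to either space, and two further facts are needed. The Bondi mass controls an integral norm of the perturbation. Pointwise bounds then follow for all times, because the coefficients of the evolution equation are integrable along ingoing light rays. Convergence is obtained by showing that a nonradiating limit is static, a strategy that goes back to work on one-dimensional wave equations \cite{Komech}.

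Section II gives the field equations and constructs the static stars. Section III treats the nonlinear evolution. The theorems are collected and discussed in Sec.~IV. We set $G_N=c=1$ and use the signature $(-+++)$.

\section{Einstein equations and the mass functional}

The matter consists of a scalar field $\phi$ and a closed two-form $F$. With $\Theta=d\phi\wedge F$ and $F^2=F_{\mu\nu}F^{\mu\nu}$, its action is
\beq
S_{\rm m}=-\frac1{4\pi}\int\left[\frac12(\nabla\phi)^2+\frac1{12}E(\phi)\,\Theta_{\mu\nu\kappa}\Theta^{\mu\nu\kappa}+\cV(\phi,F^2)\right]\sqrt{-g}\,d^4x .
\label{action}
\eeq
We use Bondi coordinates,
\beq
ds^2=-\sigma^2N\,du^2-2\sigma\,du\,dr+r^2d\Omega^2,\qquad N=1-\frac{2m}r,\qquad \beta=\sigma N,
\eeq
with $m(u,0)=0$ and $\sigma(u,\infty)=1$. The Bondi mass is $M(u)=m(u,\infty)$.

We take $\phi=\phi(u,r)$ and let $F$ be the area form of the unit sphere. The equation for $F$ says that a certain function of $(u,r)$ times $du\wedge dr$ is closed, so it holds identically. The form $F$ is undefined at $r=0$, but the stress tensor will be regular there. Since $F^2=2/r^4$, we regard $\cV$ as a function of $(\phi,r)$ and define
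\beq
k=r^2+\frac{E(\phi)}{r^2},\qquad U=r^2\cV,\qquad \chi=\sqrt k\,\phi',\qquad
\cL(r,\phi,\phi',m)=\frac12N\chi^2+U .
\eeq
A dot denotes $\partial_u$ and a prime the total $r$ derivative. Subscripts $\phi,\phi',m,r$ denote partial derivatives with respect to explicit arguments. The field equations are
\beq
\frac{\sigma'}\sigma=\frac{\chi^2}r,\qquad m'=\cL,
\label{constraints}
\eeq
\beq
2k\dot\phi'+k_\phi\dot\phi\phi'+k_r\dot\phi=(\beta k\phi')'-\sigma\cL_\phi .
\label{wave}
\eeq
They imply $(\sigma\dot m)'=\beta k\phi'\dot\phi'+\sigma\cL_\phi\dot\phi=(\beta k\phi'\dot\phi-k\dot\phi^2)'$. Integration from the regular center gives the Einstein equation
\beq
\sigma\dot m=k\dot\phi\,(\beta\phi'-\dot\phi).
\label{mdot}
\eeq
The angular Einstein equation then follows from the Bianchi identity.

For a static solution, let $\rho$, $p$ and $\tau$ be $4\pi$ times the energy density, the radial pressure and the tangential pressure. Put
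\beq
h=\rho+p,\qquad G=\frac{m/r+r^2p}{N},\qquad H=\frac{r^2h}N .
\eeq
The static equations take the Tolman--Oppenheimer--Volkoff (TOV) form
\beq
m'=r^2\rho,\qquad r\sigma'=H\sigma,\qquad rp'=-hG+2(\tau-p).
\label{TOV}
\eeq
Where $\phi'\neq0$, the last of these is equivalent to the static scalar equation.

A smooth static solution $(\phi_0,m_0,\sigma_0)$ on $[0,\infty)$ will be called \emph{admissible} if it has finite mass $M_0$, if $\inf N_0>0$ and $\phi_0'(0)=0$, and if there are radii $0<r_1<r_2$ such that, for $|\phi-\phi_0(r)|$ below a fixed positive constant,
\begin{itemize}
\item $k$ is positive, and $k$ and $U$ are smooth, for $r>0$;
\item $k=r^2$, and $\cV(\phi,r)$ is smooth up to $r=0$, for $r\le r_1$;
\item $k=r^2$ and $U=0$ for $r\ge r_2$.
\end{itemize}
We call $r\le r_1$ and $r\ge r_2$ the end regions. In the outer one $r^2\beta_0\phi_0'$ is constant, so $\chi_0=O(r^{-1})$ and $\chi_0'=O(r^{-2})$.

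By Eq.~(\ref{constraints}), the mass is a functional $M[\phi]$ of the field on a single cone. Lemma~\ref{lem:mass} below shows that $\phi_0$ is a critical point of this functional, with second variation
\beq
Q(\eta)=\int_0^\infty\!\sigma_0\left[\cL_{\phi'\phi'}\eta'^2+2\cL_{\phi\phi'}\eta\eta'+\cL_{\phi\phi}\eta^2
+2\cL_{\phi'}\eta\,(\cL_{m\phi'}\eta'+\cL_{m\phi}\eta)\right]dr .
\label{Q}
\eeq
The solution is called \emph{coercive} if, for some $c>0$ and all $\eta\in C_c^\infty(0,\infty)$,
\beq
Q(\eta)\ge c\,\|\eta\|_E^2,\qquad \|\eta\|_E^2=\int_0^\infty r^2\eta'^2\,dr .
\label{coercive}
\eeq
In Eq.~(\ref{Q}) the coefficient of $\eta'^2$ is comparable to $r^2$, that of $\eta\eta'$ is $O(r)$, and that of $\eta^2$ is bounded. By Hardy's inequality $\int\eta^2dr\le4\|\eta\|_E^2$, the form $Q$ is bounded in this norm. Hence (\ref{coercive}) extends by density to all bounded $\eta=O(1/r)$ of finite norm. The same coefficient bounds give
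\beq
Q(\eta)\ge c\,\|\eta\|_E^2-C\int_0^\infty\eta^2\,dr .
\label{garding}
\eeq
Here and below $c$ and $C$ are positive constants that may change from line to line.

\subsection{Static solutions with a prescribed profile}
\label{sec:profile}

Consider a smooth solution of Eqs.~(\ref{TOV}) with $N_0>0$ that is vacuum for $r\ge R$. Assume that $h=j^2$, where $j$ is smooth on $[0,\infty)$ and $j(0)=0$. The last condition is the de Sitter condition $p(0)=-\rho(0)$. Reconstructing a scalar and electromagnetic Lagrangian from a metric is a familiar procedure \cite{Bron,DFT}. We use its remaining freedom to make the solution coercive.

Set $E=0$ and $\phi_0'=j/\sqrt{N_0}$. Let $\omega(r)\ge0$ be smooth, equal to $1$ on $[0,R]$ and to $0$ beyond $2R$. Define
\beq
\cV=\rho-\frac h2+\frac{(r^2\beta_0\phi_0')'}{r^2\sigma_0}(\phi-\phi_0)+\frac\Lambda2\,\omega\,(\phi-\phi_0)^2,
\label{recon}
\eeq
where all functions of $r$ are evaluated at $r=(2/F^2)^{1/4}$. Substitution shows that $(\phi_0,m_0,\sigma_0)$ solves Eqs.~(\ref{constraints}) and (\ref{wave}). The metric is the prescribed one, and therefore so are $\rho$, $p$ and $\tau$. The solution is admissible, and
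\beq
Q(\eta)=\int_0^\infty\sigma_0\left[r^2N_0\eta'^2-4r^3h\,\eta\eta'+\Lambda\omega r^2\eta^2\right]dr .
\eeq
Since $|4r^3h\eta\eta'|\le\frac12r^2N_0\eta'^2+8r^4h^2\eta^2/N_0$, the solution is coercive whenever
\beq
\Lambda\ge8\max\,(r^2h^2/N_0).
\label{Lambda}
\eeq

\subsection{Causal equation of state}
\label{sec:eos}

Radial signals in the theory (\ref{recon}) travel at the speed of light, but transverse ones are not controlled. We therefore also consider the narrower class
\beq
\cV=V(\phi)+\frac14Z(\phi)F^2,\qquad E,\,V,\,Z\ge0 .
\label{causal}
\eeq
Its terms are of the kind used in generalized Skyrme models \cite{ASW,Wong} and for stiff elastic matter \cite{KS}. The stress tensor is a nonnegative combination of a vacuum energy and the standard stress tensors of the forms $d\phi$, $F$ and $\Theta$. Thus the dominant energy condition (DEC) holds for every field configuration.

The wave speeds on a static background can be read off in the same way. Write $\delta F=d\,\delta A$, and take a wave of frequency $\varpi\neq0$ and wave vector $\mathbf n$ in the static frame, in the gauge $\delta A_0=0$. The term $\Theta\cdot(d\,\delta\phi\wedge d\,\delta A)$ of the quadratic action has zero principal symbol by antisymmetry. What remains is a sum of three expressions
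\[
\varpi^2|\Omega|^2-|\mathbf n\wedge\Omega|^2,\qquad \Omega=\delta\phi,\quad \delta A,\quad \delta\phi\,F-d\phi\wedge\delta A,
\]
with weights $1$, $Z$ and $E$. Each $\Omega$ is a spatial form, so $|\mathbf n\wedge\Omega|\le|\mathbf n||\Omega|$. Where $Z>0$, every characteristic therefore has $0\le\varpi^2\le|\mathbf n|^2$. In our solutions $E$ vanishes wherever $Z$ does, and only the scalar propagates there.

On a static solution the energy density has the four nonnegative parts
\beq
a=\frac12N\phi'^2,\qquad e=\frac{Ea}{r^4},\qquad v=V,\qquad z=\frac Z{2r^4},
\label{parts}
\eeq
in terms of which
\beq
\rho=a+e+v+z,\qquad p=a+e-v-z,\qquad \tau=-a+e-v+z .
\label{table}
\eeq
For the rest of this section we drop the subscript $0$ on the metric functions. Define
\beq
b=e-a+v-z,\qquad P=4\rho+2\tau-4\tau G-hG(2+G),
\eeq
and, for a function $\lambda(r)$, the Riccati expression
\beq
\cE[\lambda]=r\lambda'+(1+2G+H)\lambda+P-\frac{(2b+\lambda)^2}h .
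\label{riccati}
\eeq

\begin{lemma}\label{lem:ric}
Let $\phi_0$ be an admissible solution of the theory (\ref{causal}), with $\phi_0'>0$ for $r>0$. Suppose that a piecewise smooth $\lambda$, all of whose jumps are upward, satisfies $\cE[\lambda]\ge ch$ on $(0,\infty)$. Then $\phi_0$ is coercive.
\end{lemma}

\begin{proof}
Take $\xi\in C_c^\infty(0,\infty)$ and define $\phi_t$ by $\phi_t(r+t\xi(r))=\phi_0(r)$. Since $\phi_0$ is a critical point, $\partial_t^2M[\phi_t]=Q(\phi_0'\xi)$ at $t=0$. Put $\zeta=\xi/r$, $L=1+t\zeta$ and $J=1+t\xi'$. The mass $m_t(r)$ inside the displaced sphere obeys
\beq
m_t'=r^2\left[\frac{N_t}{NJ}\,(aL^2+eL^{-2})+J\,(vL^2+zL^{-2})\right],\qquad N_t=1-\frac{2m_t}{rL}.
\label{mt}
\eeq
All $t$ derivatives below are taken at $t=0$. By the TOV equation, the first derivative of Eq.~(\ref{mt}) is solved by $\partial_tm_t=-r^2p\,\xi$. This gives
\[
\partial_tN_t=2NG\zeta,\qquad \partial_t^2N_t=-\frac2r\,\partial_t^2m_t-4NG\zeta^2 .
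\]
The second derivative of Eq.~(\ref{mt}) is then
\[
(\sigma\,\partial_t^2m_t)'=\sigma r^2\left\{h\xi'^2+(4b-2hG)\zeta\xi'+\left[4\rho+2\tau-2hG+8(a-e)G\right]\zeta^2\right\}.
\]
Set $D=\xi'-G\zeta$ and use $b+2a-2e=-\tau$. We obtain
\beq
Q(\phi_0'\xi)=\int_0^\infty\sigma r^2\left(hD^2+4bD\zeta+P\zeta^2\right)dr .
\eeq
Away from the jumps of $\lambda$,
\[
(\sigma r\lambda\xi^2)'=\sigma r^2\left\{2\lambda D\zeta+\left[r\lambda'+(1+2G+H)\lambda\right]\zeta^2\right\}.
\]
The integral of this expression is nonpositive, because the jumps are upward. Adding it and completing the square in $D$ gives $Q\ge\int\sigma\cE[\lambda]\xi^2dr$. As $h\ge N\phi_0'^2$, it follows that $Q(\eta)\ge c\int\eta^2dr$ for $\eta=\phi_0'\xi$. Adding a large multiple of this inequality to (\ref{garding}) proves (\ref{coercive}).
\end{proof}

Where $e=0$ we have $h=2a$, $b=-(p+2z)$ and $rp'=4z-h(2+G)$. Substituting
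\beq
\lambda=2(p+2z)+h\theta
\label{lamtheta}
\eeq
into Eq.~(\ref{riccati}) then gives
\beq
\cE=\frac{4(r^4z)'}{r^3}+h\left[r\theta'+\theta\left(\frac{rh'}h+1+2G+H\right)-\theta^2-2-G^2+\frac{2r^2(p+2z)}N\right].
\label{ezero}
\eeq

\subsection{Causal static solutions}
\label{sec:causal}

Fix a target compactness $0<\cC\le6/7$ and put $y=\sqrt{1-\cC}>3/8$. We prescribe $(a,e,v,z)$ as functions of $r$ and $p$, subject to
\beq
a>0\quad(r>0),\qquad e,v,z\ge0,\qquad a+e-v-z=p ,
\label{allowed}
\eeq
and integrate Eqs.~(\ref{TOV}) outward through a core, a crust and an atmosphere. The function $\lambda$ is constructed along the way.

\emph{Core, $0\le r\le1$.} Take a smooth seed density $\rho_*$ that is constant near $r=0$. Let $m_*$ be its mass function and put $z=-r\rho_*'/4$. We require $(r^4z)'\ge0$, $\rho_*>z$ and $2m_*/r<1$. The basic example is the de Sitter seed
\beq
\rho_*=\tfrac32(1-x^2),\qquad y<x<1 .
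\label{seed}
\eeq
Set $e=0$, $h=2a=\alpha r^2\exp(Kr^2)$ and $v=a-z-p$. The equations
\[
m=\int_0^rs^2(h-p)\,ds,\qquad p=-\rho_*-\int_0^r\frac hs\,(2+G)\,ds
\]
can be solved by iteration when $\alpha>0$ is small. As $\alpha\to0$ at fixed $K$, the pair $(m/r^3,p)$ tends uniformly to $(m_*/r^3,-\rho_*)$, so $v>0$. On a small complex disc about $r=0$ the iteration preserves even analytic functions. Hence $m/r^3$ and $p$ are analytic in $r^2$ there.

Choose $\theta=3/2$ in Eq.~(\ref{lamtheta}). Equation (\ref{ezero}) gives
\[
\frac{\cE}h\ge\frac14+3Kr^2+3G-G^2+\frac{2r^2(p+2z)}N .
\]
For small $\alpha$ the last three terms are bounded in modulus by $C_*r^2$, where $C_*$ depends only on the seed. Taking $K=C_*/3$ and then $\alpha$ small yields $\cE\ge h/4$. For the seed (\ref{seed}), the values at $r=1$ tend as $\alpha\to0$ to
\beq
N=x^2,\qquad p=-\tfrac32(1-x^2),\qquad \lambda=-3(1-x^2).
\label{initial}
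\eeq

\emph{Crust.} For constants $|w|<1$ and $\ell>0$, set
\beq
e=z=\frac{1+w}{4\ell},\qquad v=\frac{1-w}{4\ell},\qquad a=v+p .
\eeq
Then $\rho=p+1/\ell$, $\tau=-p+w/\ell$ and $b=-p$. Continue $\lambda$ by solving $\cE[\lambda]=1$. In the variable $s=(r-1)/\ell$, the equations for $(m,p,\lambda)$ depend smoothly on $\ell$ up to $\ell=0$, where they become
\beq
\frac{dm}{ds}=1,\qquad \frac{dp}{ds}=2w-G,\qquad
\frac{d\lambda}{ds}=-\frac\lambda N-4-2w+(2+4w)G+G^2 .
\label{limit}
\eeq
Here $N=1-2m$ and $G=(m+p)/N$. With $\Gamma=G\sqrt N$, direct differentiation shows that
\beq
\Gamma+(1+2w)\sqrt N\qquad\mbox{and}\qquad\frac{\lambda-\Gamma^2}{\sqrt N}-(4+2w)\sqrt N
\label{integrals}
\eeq
are constant along solutions of (\ref{limit}).

Start from (\ref{initial}) and stop when $\sqrt N=y$. By the first integral, the final pressure vanishes if
\beq
(1+2w)(x-y)=\frac{1-y^2}{2y}+\frac{1-x^2}x .
\eeq
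This fixes $w>-1/2$. The second integral then gives the final value
\[
\frac\lambda y=\frac{1-4y^2+15y^4}{4y^3}-\frac2x-\frac1{x^3}.
\]
Thus $w<1$ and the final $\lambda$ is negative precisely when
\beq
\frac{1+5y^2}{2y}<4x-\frac1x,\qquad \frac{1-4y^2+15y^4}{4y^3}<\frac2x+\frac1{x^3}.
\label{ineq}
\eeq
These are conditions of the type met for thin shells \cite{VW,BLP}.

Both left sides are convex on $(0,1]$. At $y=3/8$, $1/2$ and $1$, the first takes the values $109/48$, $9/4$ and $3$. The second is below $7/2$ at $y=3/8$, and equals $15/8$ and $3$ at the other two points. For $3/8\le y\le1/2$ we take $x=7/8$, for which the right sides are $33/14$ and $1296/343$. For $1/2\le y<1$ both left sides are below $3$, and we take $x$ close to $1$. So (\ref{ineq}) can be satisfied for every $\cC$ in our range.

Now increase $w$ slightly. The crust then ends with an arbitrarily small positive pressure, and with
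\beq
p>0,\qquad H<\tfrac14,\qquad \lambda<-p\,(1+2G).
\label{exit}
\eeq
By continuous dependence, (\ref{exit}) and (\ref{allowed}) persist for small $\ell,\alpha>0$. Denote the outer radius of the crust by $R=1+O(\ell)$.

\emph{Atmosphere, $r\ge R$.} Set $e=v=z=0$ and $a=p$, so that $\rho=p=-\tau$. Equations (\ref{TOV}) give
\[
\frac{rh'}h=-4-2G,\qquad \frac1N=1+2G-H,\qquad rG'=-\frac GN,\qquad rH'=-\frac{2H}N .
\]
Since $m>0$, we have $N<1$. Hence $G$ is positive and decreasing, $N\ge1/(1+2G(R))$, and $H\le H(R)R^2/r^2$. The solution extends to infinity, with
\beq
M_0-m(R)=\frac12\int_R^\infty NH\,dr\le\frac12RH(R).
\label{tailmass}
\eeq
Choose $\theta=-3/2-G$, that is, $\lambda=-p(1+2G)$. By (\ref{exit}), $\lambda$ jumps upward at $R$. Equation (\ref{ezero}) becomes
\beq
\cE=\tfrac14h\,(1+4G)(1-2H)\ge h/8 .
\eeq

\emph{Smoothing.} At fixed $p$, the conditions (\ref{allowed}) are convex. We interpolate between adjacent prescriptions with smooth cutoffs on $[1,1+\iota]$ and $[R-\iota,R]$, still solving $\cE=1$ on $[1,R]$. With the other parameters fixed, $h$ is bounded away from zero on these two intervals, and the derivatives of $(m,p,\lambda)$ are bounded. The values at $R$ therefore change by $O(\iota)$, and (\ref{exit}) survives for small $\iota$. Now $a,e,v,z$ are smooth and $\cE\ge ch$ everywhere.

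\emph{The action.} Put $\phi_0=\int_0^r\sqrt{2a/N}\,ds$, which is strictly increasing. Equations (\ref{parts}) then define $E$, $V$ and $Z$ as nonnegative functions of $\phi$.

Near the center, $\phi_0$ is an analytic function of $r^2$ with nonzero derivative. So $V$ is smooth and positive up to $\phi=0$, and it has a smooth nonnegative extension to $\phi<0$. The functions $E$ and $Z$ vanish near $\phi=0$, and all three vanish for $\phi\ge\phi_0(R)$; in these ranges we extend them by zero. The solution is admissible, and it is coercive by Lemma~\ref{lem:ric}.

\emph{High redshift.} Let $Y(s)$ be smooth and nondecreasing, equal to $0$ near $s=0$ and to $1$ for $s\ge1$. Define
\[
\varrho(r)=4\int_r^\infty Y(s)s^{-5}ds,\qquad n(r)=\frac2r\int_0^rs^2\varrho\,ds ,
\]
and add $\kappa r_c^{-2}\varrho(r/r_c)$ to the seed (\ref{seed}). Then $r^4z=\kappa r_c^2Y(r/r_c)$ is nondecreasing, and $\rho_*>z$ because $\varrho\ge Y/r^4$. Moreover,
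\[
\frac{2m_*}r=(1-x^2)r^2+\kappa\,n(r/r_c).
\]
For small $r_c$ we can choose $0<\kappa<1/\max n$ so that the maximum of this function on $[0,1]$ is any prescribed number in $(1-x^2,1)$. Since $n=O(1/r)$, the data (\ref{initial}) change only by $O(r_c)$. The rest of the construction is unaffected.

\section{The nonlinear pulsation equation as an initial value problem}

Let $\phi_0$ be any admissible solution. We adapt Christodoulou's variable \cite{Chr} to the field-dependent coefficient $k$ by setting
\beq
\Psi(\phi,r)=\int_{\phi_0(r)}^\phi\sqrt{k(s,r)}\,ds,\qquad \psi(u,r)=\Psi(\phi(u,r),r),\qquad f=\psi'=\chi+\Psi_r .
\label{fdef}
\eeq
On each cone a small $f$ determines $\psi=\int_0^rf\,ds$, then $\phi$ and $\chi$, and then $m$ and $\sigma$. In the end regions,
\beq
\psi=r(\phi-\phi_0),\qquad \chi=\chi_0+f-\frac\psi r,\qquad \Psi_{rr}=-(r\phi_0)'' .
\label{ends}
\eeq
The left side of Eq.~(\ref{wave}) equals $2\sqrt k\,\dot f$. Using $f'=\chi'+(\sqrt k)_r\phi'+\Psi_{rr}$ on the right side, we obtain the exact equation
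\beq
\dot f=\frac\beta2\,(f'+\cS),\qquad
\cS=\gamma\chi-\frac{U_\phi}{N\sqrt k}-\Psi_{rr},\qquad
\gamma=\frac{\beta'}\beta=\frac{2(m-rU)}{r^2N}.
\label{evolution}
\eeq
For $f=0$ we have $\cS=0$. The characteristics are the ingoing light rays $dr/du=-\beta/2$, so no boundary condition is needed at $r=0$. Writing $\cT=\cS'-\gamma f'$, we have along these rays
\beq
\frac{df}{dr}=-\cS,\qquad \frac{df'}{dr}=-2\gamma f'-\gamma\cS-\cT .
\label{rays}
\eeq

\subsection{Bounds on the coefficients}

For Lipschitz functions with $f(\infty)=0$, define
\beq
\|f\|_0=\sup\,(1+r)^{3/2}|f|,\qquad \|f\|_1=\mathop{\rm ess\,sup}\,(1+r)^3|f'| ,
\label{norms}
\eeq
and let $\cB_\varepsilon=\{\|f\|_1\le\varepsilon\}$. Since $|f|\le\|f\|_1(1+r)^{-2}$, the set $\cB_\varepsilon$ is compact in the norm $\|\cdot\|_0$. Using this bound at large $r$, and $f^2\le2\|f\|_{L^2}\|f'\|_{L^2}$ elsewhere, we also find for every $\vartheta>0$
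\beq
\|f\|_0\le\vartheta\|f\|_1+C_\vartheta\|f\|_{L^2}.
\label{interp}
\eeq
From now on $\varepsilon$ is small, and the constants are independent of $\varepsilon$ and $u$.

\begin{lemma}\label{lem:bounds}
Let $f,\tilde f\in\cB_\varepsilon$. Let $\delta$ denote the difference between corresponding quantities, and put $X=\|\delta f\|_0$. Then $N$, $\sigma$ and $\beta$ lie between positive constants, and
\beq
|\gamma|\le\frac C{(1+r)^2},\qquad |\delta\beta|\le CX,\qquad |\delta\cS|\le\frac{CX}{(1+r)^3},\qquad |\cT|\le\frac{C\|f\|_0}{(1+r)^4}.
\label{bounds}
\eeq
\end{lemma}

\begin{proof}
We have $|\delta\psi|\le2X\min(r,1)$ and $|f-\psi/r|\le\varepsilon r$. With Eq.~(\ref{ends}), these give
\[
|\chi|\le C\min(r,r^{-1}),\qquad |\delta\chi|+|\delta\phi|\le\frac{CX}{1+r}.
\]
Hence $\sigma=\exp(-\int_r^\infty\chi^2ds/s)$ satisfies $c\le\sigma\le1$ and $|\delta\sigma|\le CX$. The mass equation gives $(\sigma m)'=\sigma(\chi^2/2+U)$ and
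\beq
(\sigma\,\delta m)'=\sigma\left[\tfrac12\tilde N\,\delta(\chi^2)+\delta U\right].
\label{dm}
\eeq
Therefore $|m|\le C\min(r^3,1)$ and $|\delta m|\le CX\min(r^2,1)$. Comparison with $\tilde f=0$ bounds $N$ from below, and the bounds on $\beta$ and $\delta\beta$ follow.

On $[r_1,r_2]$, the function $\cS$ is smooth in $(r,f,\psi,m)$, with $\partial\cS/\partial f=\gamma$. So $\cT$ is also a smooth function of these variables, and it vanishes on the background. This proves (\ref{bounds}) on that interval.

In the end regions $\cS=\gamma\chi-r\cV_\phi/N+(r\phi_0)''$. Using $N'/N=\gamma-\chi^2/r$, we find
\begin{align*}
\gamma'&=\frac{\chi^2}{r^2}-\frac2N\,(2\cV+r\cV_r+\cV_\phi\chi)-\gamma\left(\frac2r+\gamma-\frac{\chi^2}r\right),\\
\cT&=\gamma'\chi+\gamma\left(\chi_0'-\frac{\chi-\chi_0}r\right)
-\frac{(1-r\gamma+\chi^2)\cV_\phi+r\cV_{\phi r}+\cV_{\phi\phi}\chi}N+(r\phi_0)''' .
\end{align*}
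The terms containing $\cV$ are absent for $r\ge r_2$. The preceding estimates give the following orders of magnitude:
\[
\begin{array}{c|cccccc}
 &\chi&\delta\chi&\gamma&\delta\gamma&\gamma'&\delta\gamma'\\ \hline
r\le r_1& r&X&r&X&1&X/r\\
r\ge r_2&\ r^{-1}\ &\ X/r\ &\ r^{-2}\ &\ X/r^2\ &\ r^{-3}\ &\ X/r^3
\end{array}
\]
The bound on $\delta\cS$ follows term by term. So does the bound on $\cT$, after subtracting the same expression for $\tilde f=0$, which vanishes.
\end{proof}

\subsection{Expansion of the mass}

For $f\in\cB_\varepsilon$ and $\eta=\phi-\phi_0$, Eq.~(\ref{fdef}) gives $f=\sqrt k\,\eta'+O(|\eta|)$ and $|\eta|\le C|\psi|/r$. The Hardy inequalities for $\eta$ and for $\psi/r$ then imply
\beq
c\,\|f\|_{L^2}\le\|\eta\|_E\le C\|f\|_{L^2}.
\label{equiv}
\eeq

\begin{lemma}\label{lem:mass}
Let $\phi$ and $\phi_1$ correspond to $f,f_1\in\cB_\varepsilon$, where $\phi_1$ is a static solution. Then, with $\eta=\phi-\phi_1$,
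\beq
M[\phi]-M[\phi_1]=\tfrac12Q(\eta)+O\!\left(\varepsilon\|\eta\|_E^2\right).
\label{expansion}
\eeq
\end{lemma}

\begin{proof}
Let $\mu=m-m_1$, and evaluate all derivatives of $\cL$ on $\phi_1$. Write
\[
\mu'=\cL_\phi\eta+\cL_{\phi'}\eta'+\cL_m\mu+\cR,
\]
where $\cR$ is the Taylor remainder. The static equations are $\sigma_1'=-\sigma_1\cL_m$ and $(\sigma_1\cL_{\phi'})'=\sigma_1\cL_\phi$. Therefore
\beq
\left[\sigma_1(\mu-\cL_{\phi'}\eta)\right]'=\sigma_1\cR .
\label{remainder}
\eeq
The product $\cL_{\phi'}\eta$ vanishes at both ends, so the mass difference equals $\int\sigma_1\cR\,dr$.

By the proof of Lemma~\ref{lem:bounds}, the quantities $|\eta|$, $r|\eta'|$, $|\mu|/r$ and $\|\eta\|_E$ are $O(\varepsilon)$. Equation (\ref{dm}) and the Cauchy--Schwarz inequality give $\sup|\mu|\le C\|\eta\|_E$. In the end regions,
\[
\cR=\tfrac12r^2N_1\eta'^2-2r\phi_1'\mu\eta'+\tfrac12U_{\phi\phi}\eta^2-r\mu\eta'^2+O(|\eta|^3).
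\]
On $[r_1,r_2]$, $\cR$ is the quadratic Taylor polynomial in $(\eta,\eta',\mu)$ plus a cubic error. Since $\phi_1'$ is bounded in $L^2(dr)$, we obtain $\int|\cR|\,dr\le C\|\eta\|_E^2$. The cubic terms contribute $O(\varepsilon\|\eta\|_E^2)$.

Equation (\ref{remainder}) now gives $\sup|\mu-\cL_{\phi'}\eta|\le C\|\eta\|_E^2$. Replacing $\mu$ by $\cL_{\phi'}\eta$ in the quadratic terms thus costs $O(\|\eta\|_E^3)$. As $\cL_{mm}=0$, what is left is one half of the form (\ref{Q}), evaluated on $\phi_1$. Its coefficients, as a form in $(r\eta',\eta)$, differ from those on $\phi_0$ by $O(\varepsilon)$ uniformly in $r$. This proves (\ref{expansion}).
\end{proof}

\subsection{Global existence}
\label{sec:global}

Take $C^1$ data $f(0)\in\cB_{\varepsilon/2}$. Given a curve $f(u)\in\cB_\varepsilon$ that is continuous in $\|\cdot\|_0$, solve the linear equation
\[
\dot g=\tfrac12\beta[f]\,(g'+\cS[f]),\qquad g(0)=f(0),
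\]
along its characteristics. Traced into the past, these move to larger $r$, which is the favorable direction for the weights in (\ref{norms}). Lemma~\ref{lem:bounds} gives
\[
\|g(u)\|_1\le \exp(Cu)\left(\frac\varepsilon2+C\varepsilon u\right),\qquad \|\delta g(u)\|_0\le Cu\,\sup_{[0,u]}\|\delta f\|_0 .
\]
So $f\mapsto g$ is a contraction on an interval $[0,u_0]$, with $u_0$ independent of the data.

The fixed point is $C^1$. Indeed, $\beta$, $\gamma$ and $\cS-\gamma f$ depend on $f$ only through $\psi$, $m$ and $\sigma$, and their $r$ derivatives are bounded, and continuous for $r>0$. Thus $f$ solves a linear transport equation that propagates $C^1$ data, and differentiating its solution formula gives (\ref{rays}).

Since $|\dot f|\le C(1+r)^{-3}$, we may let $r\to\infty$ in Eq.~(\ref{mdot}), which reads $\sigma\dot m=\dot\psi(\beta\chi-\dot\psi)$. The result is the mass loss formula
\beq
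\dot M=-\dot\psi(u,\infty)^2 .
\label{loss}
\eeq
Assume from now on that $\phi_0$ is coercive, and fix $\varepsilon$ so small that the error in (\ref{expansion}) is at most $Q(\eta)/4$. As long as $f$ stays in $\cB_\varepsilon$, Eqs.~(\ref{equiv}), (\ref{expansion}) and (\ref{loss}) give
\beq
c\,\|f(u)\|_{L^2}^2\le M(u)-M_0\le M(0)-M_0\le C\|f(0)\|_1^2 .
\label{energy}
\eeq

Follow the ingoing ray through $(u,r)$ into the past. It crosses each radius $s\ge r$ at a time $u_s\le u$, until it meets the initial cone at some radius $\bar r$. Because $\int|\gamma|\,dr\le C$ along the ray, Eq.~(\ref{rays}) and Gronwall's inequality give
\beq
|f'(u,r)|\le\frac{C\|f(0)\|_1}{(1+\bar r)^3}+C\int_r^{\bar r}\frac{\|f(u_s)\|_0}{(1+s)^4}\,ds .
\label{rayest}
\eeq
The constant does not depend on $u$. Hence
\[
\|f(u)\|_1\le C\|f(0)\|_1+C\sup_{[0,u]}\|f\|_0 .
\]
Apply (\ref{interp}) with $C\vartheta\le1/2$, and then (\ref{energy}). We obtain
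\beq
\sup_{[0,u]}\|f\|_1\le C_1\|f(0)\|_1 ,
\label{apriori}
\eeq
with $C_1\ge1$ independent of $u$. If $\|f(0)\|_1\le\varepsilon/(2C_1)$, the solution is again in $\cB_{\varepsilon/2}$ at the end of each step of length $u_0$. It therefore exists for all $u\ge0$ and obeys (\ref{apriori}).

\subsection{Return to equilibrium}
\label{sec:return}

Fix $T>0$. For any quantity $A$, write
\[
\delta A=A(u+T,r)-A(u,r),\qquad [A](r)=\limsup_{u\to\infty}|\delta A| .
\]
The function $[f]$ is Lipschitz and $O(r^{-2})$. Put $W(r)=\int_r^\infty[f]\,ds$. We show that $W=0$. In doing so we work on $r\ge r_*$, for an arbitrary $r_*>0$, and let the constants depend on $r_*$.

The mass is nonincreasing and bounded below, so $\delta M\to0$. By Eq.~(\ref{loss}), $|\delta\psi(u,\infty)|^2\le T|\delta M|\to0$. We can therefore integrate $\delta\psi'=\delta f$, Eq.~(\ref{dm}) and the equation for $\sigma$ inward from infinity. The uniform bounds allow upper limits to be taken under the integrals, and we find in turn
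\beq
[\psi]\le W,\qquad [\chi]\le[f]+\frac{CW}r,\qquad [m]+[\beta]\le CW,\qquad
[\cS]\le C\left(\frac{[f]}{r^2}+\frac W{r^3}\right).
\label{limsups}
\eeq
Subtract Eq.~(\ref{evolution}) from its translate. Along the rays of the translated solution,
\[
\frac{d\,\delta f}{dr}=-\delta\cS-\frac{\delta\beta}{\beta(u+T,r)}\,(f'+\cS)(u,r),
\]
and $f'+\cS=O(r^{-3})$. Integrate from $r$ to a fixed larger radius. The ray covers this interval in a bounded time, so we may take the upper limit as $u\to\infty$. Sending the larger radius to infinity afterwards gives
\beq
-W'(r)=[f](r)\le C\int_r^\infty\left(\frac{[f]}{s^2}+\frac W{s^3}\right)ds\le\frac{CW(r)}{r^2}.
\eeq
Thus $W\exp(-C/r)$ is nonnegative, nondecreasing, and tends to zero at infinity. It must vanish. Hence $f(u+T,r)-f(u,r)\to0$ for all $T,r>0$.

Let $u_n\to\infty$. By compactness, a subsequence of $f(u_n)$ converges in $\|\cdot\|_0$ to some $f_1\in\cB_\varepsilon$. By what was just shown, $f(u_n+T)\to f_1$ in the same norm for every $T$. Integrate Eq.~(\ref{evolution}) over $u_n\le u\le u_n+1$ against a test function of $r$. The left side tends to zero. On the right side $\beta$ and $\cS$ converge uniformly and $f'$ converges weakly. Therefore $f_1'+\cS[f_1]=0$, so $f_1$ defines a static solution $\phi_1$.

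Apply Lemma~\ref{lem:mass} to the pair $\phi_0,\phi_1$ in both orders, and add the two results. With $\eta=\phi_1-\phi_0$ this gives
\[
0=Q(\eta)+O(\varepsilon\|\eta\|_E^2),
\]
so $\eta=0$ by the choice of $\varepsilon$. Every limit point is thus zero, and $\|f(u)\|_0\to0$. Lemma~\ref{lem:mass} gives $M(u)\to M_0$. Finally, in (\ref{rayest}) we have $\bar r\ge cu$ and $u_s\ge u-Cs$, so $f'\to0$ uniformly by dominated convergence.

\section{Results and Discussion}

Sections \ref{sec:global} and \ref{sec:return} establish the following.

\begin{theorem}\label{thm:main}
Let $\phi_0$ be an admissible, coercive static solution of the theory (\ref{action}). There are constants $\varepsilon_1,C_1>0$ with the following property. Any $C^1$ data on the cone $u=0$ with $f(0,\infty)=0$ and $\|f(0)\|_1\le\varepsilon_1$ have a $C^1$ development for all $u\ge0$ and $r\ge0$, unique among solutions that remain small in $\|\cdot\|_1$, and
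\begin{enumerate}
\item[(a)] $\|f(u)\|_1\le C_1\|f(0)\|_1$ for all $u$;
\item[(b)] $2m/r$ stays bounded away from $1$ and every outgoing cone reaches infinity, so no horizon forms;
\item[(c)] as $u\to\infty$, $f$ and $f'$ tend to zero and $(\phi,m,\sigma)$ tends to $(\phi_0,m_0,\sigma_0)$, uniformly in $r$, while the Bondi mass decreases to $M_0$.
\end{enumerate}
\end{theorem}

We call a star with these properties \emph{asymptotically radially stable}. Section \ref{sec:profile} now gives the first application.

\begin{theorem}\label{thm:profile}
Take any smooth, static, horizonless gravastar profile that is vacuum for $r\ge R$, and for which $\rho+p$ is the square of a smooth function vanishing at the center. This profile is an asymptotically radially stable solution of the theory (\ref{recon}), for every $\Lambda$ obeying (\ref{Lambda}).
\end{theorem}

Such profiles exist for every $2M/R<1$, with nonincreasing density and a positive pressure atmosphere. One takes $\sqrt\rho$ to be a smooth cutoff close to a step, lets $\sqrt{h/\rho}$ rise smoothly from $0$ to a constant in $(1,\sqrt2)$, and reads $\tau$ from the TOV equation. The particular density of Ref.~\cite{HIM} has a corner at the surface, which must be rounded off before the theorem applies.

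The second application follows from Secs.~\ref{sec:eos} and \ref{sec:causal}.

\begin{theorem}\label{thm:causal}
For every $0<\cC\le6/7$ and every $\Delta>0$, there are smooth functions $E,V,Z\ge0$ for which the theory (\ref{causal}) has an asymptotically radially stable solution with the following properties.
\begin{enumerate}
\item[(a)] The density and both pressures are smooth, and $p=\tau=-\rho<0$ at the center.
\item[(b)] The DEC holds for the star and for all its perturbations. The characteristic speeds on the star are real and at most $1$ in every direction.
\item[(c)] There is a radius $R$ with $|2M_0/R-\cC|<\Delta$ and $M_0-m_0(R)<\Delta M_0$. Beyond it, $p=\rho$ is positive and decreasing.
\end{enumerate}
One may require in addition that $\max(2m_0/r)>1-\Delta$.
\end{theorem}

For $\cC>2/3$ and small $\Delta$, these stars have a light ring outside the crust, since $G$ decreases there from a value above $1$ to zero. The lapse is at most $\sqrt{N_0}$, so the last statement of the theorem allows an arbitrarily large interior redshift. The value $M/R=3/7\approx0.429$ exceeds the value $0.389$ found for the causal elastic materials of Ref.~\cite{ANPR}. Those form a different class of matter, and we do not claim that $3/7$ is optimal.

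Compared with Ref.~\cite{HIM}, the stability obtained here is nonlinear, holds on the whole star, and includes the return to equilibrium. It is established without numerical input. The equation of state is different, and the theorems say nothing about the barotropic one used there. With an action of the form (\ref{action}), the speed of radial signals is unrelated to the background ratio $p'/\rho'$, so a negative value of that ratio does no harm.

The two families have different limitations. Theorem~\ref{thm:profile} allows a monotone density, an exactly Schwarzschild exterior and any compactness, but it does not assert transverse causality or the DEC. Theorem~\ref{thm:causal} has both properties, but its density peaks in the crust and its atmosphere has an $r^{-4}$ tail of arbitrarily small mass. In both cases the size of the allowed perturbations depends on the star, and no decay rate has been derived.

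All the results concern spherical symmetry. Outside it, the equation for $F$ in the theory (\ref{causal}) degenerates where $Z=0$, and we claim neither well-posedness nor stability. Whether a crust of finite thickness shares the nonradial instabilities of thin shells \cite{PSP,MP} is not decided by this analysis.

\end{document}
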